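\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\m}{\bm m}
\newcommand{\n}{\bm n}
\renewcommand{\b}{\bm b}
\newcommand{\mm}{\mathbf m}
\newcommand{\B}{\bm B}
\newcommand{\W}{\bm W}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Sharp bounds for the limit circles of self-similar shrinkers of the Landau--Lifshitz--Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The profile of a self-similar shrinker of the one-dimensional Landau--Lifshitz--Gilbert equation winds onto two great circles of the sphere. We study the angle $\vartheta$ between them in terms of the amplitude $c>0$ and the damping $\alpha\in(0,1)$. With $\beta=\sqrt{1-\alpha^2}$, we prove that
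\[
\tanh\frac{\pi\beta}{2\alpha}<e^{c\sqrt{\pi/\alpha}}\cos\frac\vartheta2<2\sinh\frac{\pi\beta}{2\alpha}
\]
for all values of the parameters, and that both constants are optimal. We also find the asymptotics as $c\to0$ of all the constants describing the profile at infinity, and an asymptotic formula for $\cos(\vartheta/2)$ as $\alpha\to0$ that is uniform in $c$. Finally, we show that the two circles coincide for infinitely many pairs $(c,\alpha)$.
\end{abstract}

\section{Introduction}

\subsection{The Landau--Lifshitz--Gilbert equation: shrinkers and their limit circles}
The magnetization $\mm(x,t)\in\mathbb S^2$ of a one-dimensional ferromagnet is modelled by
\begin{equation}\tag{LLG}
\partial_t\mm=\beta\,\mm\times\partial_{xx}\mm-\alpha\,\mm\times(\mm\times\partial_{xx}\mm),\qquad \alpha\in[0,1],\quad\beta=\sqrt{1-\alpha^2}.
\end{equation}
The endpoints $\alpha=0$ and $\alpha=1$ are the Schr\"odinger map equation and the harmonic map heat flow; see \cite{survey} for a survey. A \emph{shrinker} is a solution of the form $\m(x/\sqrt{T-t})$. For $\alpha>0$, Guti\'errez and de Laire \cite{GL} proved that every nonconstant profile $\m$ is, up to a rotation, the first vector of the solution of
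\begin{equation}\label{serret}
\m'=k\n,\quad \n'=-k\m+\tau\b,\quad \b'=-\tau\n,\qquad k=ce^{\alpha x^2/4},\quad\tau=-\frac{\beta x}2,
\end{equation}
where $c>0$ and $\{\m,\n,\b\}(0)$ is the canonical basis.

Let $\Phi_\alpha(x)=\int_0^xe^{\alpha y^2/4}dy$. Theorem 1.3 in \cite{GL} describes the profile at infinity through the limits
\[
\B^+=(B_1,B_2,B_3)=\lim_{x\to\infty}\b(x),\qquad
\W=(\rho_je^{i\phi_j})_{j=1}^3=\lim_{x\to\infty}e^{ic\Phi_\alpha(x)}(\m+i\n)(x),
\]
which depend on $(c,\alpha)$. In particular, $\m$ approaches the great circle $\mathcal C^+$ orthogonal to $\B^+$. As $x\to-\infty$ it approaches the great circle $\mathcal C^-$ orthogonal to $\B^-=(-B_1,B_2,B_3)$. The angle between the circles is\footnote{The arXiv version of \cite{GL} uses this angle and also its supplement. The estimates there refer to the one adopted here.}
\[
\vartheta=\arccos(2B_1^2-1),\qquad\text{so that}\qquad\cos(\vartheta/2)=|B_1|.
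\]
We use throughout the parameters
\[
\nu=\frac\beta{2\alpha},\qquad\kappa=\frac c{\sqrt\alpha},\qquad\lambda=\sqrt\pi\,\kappa=c\sqrt{\frac\pi\alpha}.
\]
In this notation, Theorem 1.4 in \cite{GL} gives
\begin{equation}\label{old}
|B_1|\le\frac{2\pi\nu}\lambda\quad\text{if }\lambda\ge2\pi\nu,\qquad
\dist(\m(x),\mathcal C^+)\le\frac{30\sqrt2\,\beta}{c\alpha^2}\,xe^{-\alpha x^2/4}\quad\text{if }x\ge1.
\end{equation}
To our knowledge these estimates have not been improved, and no lower bound for $|B_1|$ is known. The behaviour of the constants as $c\to0$ and as $\alpha\to0$ is left open in \cite{GL}.

\subsection{Goals and statements of main results}
Our goal is to determine the position of the limit circles in the whole range of the parameters. For $\alpha=1$ the profile is explicit and $B_1=0$, so we assume that $\alpha\in(0,1)$.

\begin{thm}\label{thm1}
Let $\alpha\in(0,1)$ and $c>0$.
\begin{enumerate}
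\item[(i)] We have
\begin{equation}\label{main}
\tanh(\pi\nu)\,e^{-\lambda}<-B_1<2\sinh(\pi\nu)\,e^{-\lambda}.
\end{equation}
In particular $\B^+\ne\B^-$ and $\vartheta<\pi$.
\item[(ii)] The half-profile stays on one side of its limit circle: $\m(x)\cdot\B^+<0$ for all $x\ge0$. Moreover,
\[
\dist(\m(x),\mathcal C^+)\le\frac\beta c\,xe^{-\alpha x^2/4}\qquad\text{for }x\ge\sqrt{2/\alpha}.
\]
\end{enumerate}
\end{thm}

The upper bound in \eqref{main} is better than the first bound in \eqref{old} wherever the latter applies, because then $2\sinh(\pi\nu)e^{-\lambda}\le2\pi\nu e^{-\lambda/2}<2\pi\nu/\lambda$. The next result shows that neither constant in \eqref{main} can be improved, for any $\alpha$.

\begin{thm}\label{thm2}
Fix $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] As $c\to\infty$, $\ B_1=-2\sinh(\pi\nu)\,e^{-\lambda}\big(1+O(1/\log c)\big)$.
\item[(ii)] Let $\Theta=2\nu\log\big(4c^{-1}\sqrt{\alpha\log(1/c)}\big)+2\arg\Gamma(\frac12+i\nu)$. As $c\to0$,
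\begin{gather}
B_1=-\tanh(\pi\nu)-\frac{\pi\nu+o(1)}{2\cosh^2(\pi\nu)\log(1/c)},\qquad B_3+iB_2=\frac{e^{i\Theta}}{\cosh(\pi\nu)}+o(1),\label{smallB}\\
\W=\Big(\frac1{\cosh(\pi\nu)},\ \tanh(\pi\nu)\sin\Theta+i\cos\Theta,\ \tanh(\pi\nu)\cos\Theta-i\sin\Theta\Big)+o(1).\label{smallW}
\end{gather}
\end{enumerate}
\end{thm}

Thus the angle has a limit as $c\to0$, whereas $\B^+$ does not: it accumulates on a whole parallel of the sphere. The angle is not monotone in $c$, since $|B_1|$ exceeds its limit for small $c$ and tends to $0$ at infinity. For $\alpha=1/2$ and $c=10^{-12},10^{-14},10^{-16}$, the values of $-B_1$ computed in \cite[Section 4]{GL} are $0.99215$, $0.992045$ and $0.991965$. The two terms in \eqref{smallB} give $0.99222$, $0.99210$ and $0.99201$, and the limit is $0.99137\ldots$

The ratio of the two bounds in \eqref{main} is $2\cosh(\pi\nu)$, which is large for small damping. To obtain an estimate that is uniform in both parameters, we replace $\lambda$ by
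\[
S=\int_0^\infty\Big(c^2e^{-\alpha x^2/2}-\frac{\beta^2x^2}4\Big)_+^{1/2}dx.
\]

\begin{thm}\label{thm3}
There is a universal constant $C$ such that
\begin{equation}\label{unif}
C^{-1}\beta e^{-S}\le-B_1\le C\beta e^{-S}\qquad\text{for all }c>0,\ \alpha\in(0,1).
\end{equation}
Moreover,
\begin{equation}\label{unif2}
\lim_{\alpha\to0}\ \sup_{c>0}\,\big|B_1e^S+1\big|=0.
\end{equation}
\end{thm}

It remains to decide whether the other extreme value, $\vartheta=0$, can occur.

\begin{thm}\label{thm4}
There are $\alpha_j\to0$ and $c_j>0$ for which $B_1=-1$, so that $\mathcal C^+=\mathcal C^-$. For $\alpha=\alpha_j$, the set of values of $c\mapsto\vartheta$ is exactly $[0,\pi)$.
\end{thm}

We do not obtain a closed formula for $B_1$ or a rate in \eqref{unif2}. We also do not know whether $-e^\lambda B_1$ is monotone in $c$.

\subsection{Comparison with the case $\bm{\alpha=0}$ and with two-level systems}
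For $\alpha=0$, Guti\'errez, Rivas and Vega \cite{GRV} (see also \cite{GL15}) proved that the solution of \eqref{serret} satisfies
\begin{equation}\label{GRV}
\m(x)\to\bm A_c\quad\text{as }x\to\infty,\qquad\bm A_c\cdot(1,0,0)=e^{-\pi c^2/2}.
\end{equation}
They take the torsion $x/2$; the change of sign only reflects the third coordinate. We show in Lemma~\ref{lemLZ} that $\B^+\to-\bm A_c$ as $\alpha\to0$. So the limit point of the undamped profile is the limit of the poles of the circles.

In spinor form, \eqref{serret} is a two-level Schr\"odinger equation, and several of our formulas have counterparts in that theory. The exponent $S$ is the one predicted by Dykhne's formula \cite{Dyk}, which was proved for analytic Hamiltonians in the adiabatic limit in \cite{JKP}. The model equation in Section~\ref{sec4} is the exponential model of Demkov \cite{Dem}. Its transition probabilities and its Gamma-function phase can be found in \cite{YGJ}. These results concern a limit or a solvable model, while \eqref{main} holds for all parameters. Its proof applies Hille's Green transform \cite{Hille} on two lines in the complex plane, where the imaginary part of the potential turns out to have opposite signs. The distance bound in Theorem~\ref{thm1} is an instance of the Tait--Kneser argument (see \cite{GTT}).

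\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec2} expresses $\B^+$ and $\W$ through one solution of a linear system in a complex strip. Sections~\ref{sec3}, \ref{sec4}, \ref{sec5} and \ref{sec6} contain the proofs of Theorems~\ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}, in this order.

\section{The connection problem in the complex plane}\label{sec2}

\subsection{Reduction to a linear system in a strip}
In the variable $s=\sqrt\alpha\,x/2$, each component of the frame solves
\begin{equation}\label{scalar}
m_s=2\kappa e^{s^2}n,\qquad n_s=-2\kappa e^{s^2}m-4\nu s\,b,\qquad b_s=4\nu s\,n.
\end{equation}
Every solution of \eqref{scalar} equals $(\bm a\cdot\m,\bm a\cdot\n,\bm a\cdot\b)$, where $\bm a$ is its value at $0$. Consider the system
\begin{equation}\label{spin}
p_s=i\kappa e^{s^2}q-2i\nu s\,p,\qquad q_s=i\kappa e^{s^2}p+2i\nu s\,q,
\end{equation}
whose solutions are entire, and set $N=|p|^2+|q|^2$ and $H=|p|^2-|q|^2$. Differentiation shows that, for real $s$, $N$ is constant and the triples
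\[
\bm T_1=\big(H,\ 2\Im(p\bar q),\ 2\Re(p\bar q)\big),\qquad \bm T_2=\big(2pq,\ i(p^2+q^2),\ q^2-p^2\big)
\]
solve \eqref{scalar}.

We work in the variable $u=s^2=r+iv$, in the strip $0\le v\le\pi$. We write $\theta=\arg u\in[0,\pi]$ and $s=\sqrt u=|u|^{1/2}e^{i\theta/2}$, and define
\[
\eps(u)=-\frac{i\kappa e^u}{2\sqrt u}=-i|\eps|e^{i(v-\theta/2)},\qquad E(u)=-\frac\lambda2-i\kappa\int_0^{\sqrt u}e^{y^2}dy.
\]
Then $E'=\eps$, and $E\to0$ as $r\to-\infty$. For $u>0$ we have $2E=-\lambda-ic\Phi_\alpha(x)$. Put
\[
f=\frac{p+q}{\sqrt2},\qquad g=\frac{p-q}{\sqrt2},\qquad F=e^Ef,\qquad G=e^Eg.
\]
With primes denoting derivatives in $u$, system \eqref{spin} takes the equivalent forms
\begin{align}
p'&=-\eps q-i\nu p,& q'&=-\eps p+i\nu q,\label{pq}\\
f'&=-\eps f-i\nu g,& g'&=\eps g-i\nu f,\label{fg}\\
F'&=-i\nu G,& G'&=2\eps G-i\nu F.\label{FG}
\end{align}
From \eqref{pq} we get
\begin{equation}\label{dH}
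dH=2\nu N\,dv\quad\text{along every path on which $\eps\,du$ is real.}
\end{equation}

\begin{lemma}\label{jost}
There is a solution, continuous in $(\kappa,\nu)$, with $(F,G)=(1,0)+O(e^{-r/2})$ as $r\to+\infty$. The limits
\[
P=\lim_{r\to-\infty}e^{i\nu u}p,\qquad Q=\lim_{r\to-\infty}e^{-i\nu u}q
\]
exist and do not depend on $v$. The convergence at both ends is uniform in $v\in[0,\pi]$ and locally uniform in $(\kappa,\nu)$. Furthermore $N(0)=e^\lambda$, and
\begin{gather}
\B^+=e^{-\lambda}\bm T_1(0),\qquad\W=e^{-\lambda}\bm T_2(0),\qquad\m(x)\cdot\B^+=e^{-\lambda}H(\alpha x^2/4)\quad(x\ge0),\label{BW}\\
-e^\lambda B_1=|Q|^2-|P|^2,\qquad 1\le|P|^2+|Q|^2\le e^{2\lambda}.\label{BPQ}
\end{gather}
\end{lemma}

\begin{proof}
Let $\delta=i\nu/(2\eps)$ and $Z=G-\delta F$. Then \eqref{FG} reads $F'=-i\nu G$, $Z'=2\eps Z-\delta'F+i\nu\delta G$. We solve
\begin{equation}\label{volt}
\begin{aligned}
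F(u)&=1+i\nu\int_0^\infty G(u+t)\,dt,\\
Z(u)&=\int_0^\infty e^{2E(u)-2E(u+t)}(\delta'F-i\nu\delta G)(u+t)\,dt,
\end{aligned}
\end{equation}
with $G=\delta F+Z$, in the half-strip $r\ge R\ge1$. There $0\le\theta\le v$, so $\Re\eps\ge0$ and the exponential has modulus at most $1$. Also $|\delta|+|\delta'|\le C\sqrt r\,e^{-r}$. Consider the continuous pairs $(F,Z)$ that are holomorphic in the interior, with the norm $\sup(|F|+e^{r/2}|Z|)$. On this space the linear part of \eqref{volt} has norm $O(\sqrt R\,e^{-R/2})$, locally uniformly in the parameters. For large $R$ the contraction principle gives the solution.

By \eqref{pq}, the functions $\tilde p=e^{i\nu u}p$ and $\tilde q=e^{-i\nu u}q$ satisfy
\begin{equation}\label{inter}
\tilde p'=-\eps e^{2i\nu u}\tilde q,\qquad\tilde q'=-\eps e^{-2i\nu u}\tilde p.
\end{equation}
The coefficients are $O(e^r)$ as $r\to-\infty$, uniformly in $v$. This gives the statements on $P$ and $Q$.

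On the positive axis both $p$ and $q$ equal $e^{-E}(1+o(1))/\sqrt2$. Hence $N=e^\lambda$ there, $e^{-\lambda}\bm T_1\to(0,0,1)$, and $e^{-\lambda}\bm T_2=e^{ic\Phi_\alpha}(1,i,0)+o(1)$. This proves \eqref{BW}.

On the negative axis $\eps$ is real, so $H$ is constant by \eqref{dH}. This gives the first formula in \eqref{BPQ}. The second follows from $|(\log N)'|\le2|\eps|$ and $\int_{-\infty}^02|\eps|\,dr=\lambda$.
\end{proof}

From now on $(p,q)$ denotes this solution. On a horizontal line, a prime is the derivative in $r$.

\subsection{Identities on horizontal lines}
\begin{lemma}\label{lines}
Fix $v\in[\pi/2,\pi]$ and let $V=\eps^2+\eps'$. On the line $\R+iv$ we have
\begin{gather}
\Re\eps>0,\qquad\tfrac56\le(\log|\eps|)'\le\tfrac76,\qquad|\eps'|\le2|\eps|,\label{eps}\\
|F|^2+|G|^2=1-4\int_r^\infty\Re\eps\,|G|^2,\label{mass}\\
|G|+|F-1|\le C_\nu|\eps|^{-1},\label{adia}\\
\frac\nu2H=\Im\eps\,|g|^2+\int_r^\infty\Im V\,|g|^2,\label{green}
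\end{gather}
where $C_\nu$ depends only on $\nu$.
\end{lemma}

\begin{proof}
We have $\arg\eps=v-\pi/2-\theta/2\in(-\pi/2,\pi/2)$ and $\eps'/\eps=1-1/(2u)$. Since $|u|\ge\pi/2$ and $|\Re(1/u)|\le1/(2v)\le1/\pi$, we obtain \eqref{eps}. By \eqref{FG}, $(|F|^2+|G|^2)'=4\Re\eps\,|G|^2$, which gives \eqref{mass}.

In particular $|F|,|G|\le1$. Equations \eqref{volt} hold on the whole line, so
\[
|Z|\le\int_r^\infty(|\delta'|+\nu|\delta|)\le C_\nu|\eps|^{-1}
\]
by \eqref{eps}. This bounds $G$, and then $F-1$, as in \eqref{adia}.

Finally, \eqref{fg} implies $g''=(V-\nu^2)g$. Since $H=2\Re(f\bar g)$,
\[
\Im(\bar gg')=\Im\eps\,|g|^2-\frac\nu2H,\qquad\big(\Im(\bar gg')\big)'=\Im V\,|g|^2.
\]
As $r\to+\infty$ we have $\Re E/r\to\infty$, so $f$ and $g$ decay faster than any exponential. Integrating from $r$ to $\infty$ gives \eqref{green}.
\end{proof}

\section{Sharp bounds. Theorem~\ref{thm1}}\label{sec3}

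The proof rests on the following sign property.

\begin{lemma}\label{sign}
On the line $v=\pi/2$, the functions $\Im\eps$, $\Im V$ and $H$ are negative. On the line $v=\pi$, they are positive.
\end{lemma}

\begin{proof}
For $v=\pi/2$ we have $\eps=|\eps|e^{-i\theta/2}$, so
\begin{equation}\label{V1}
\Im\eps=-|\eps|\sin\frac\theta2,\qquad\Im V=-|\eps|^2\sin\theta-|\eps|\Big(\sin\frac\theta2-\frac{\sin(3\theta/2)}{2|u|}\Big).
\end{equation}
For $v=\pi$ we have $\eps=i|\eps|e^{-i\theta/2}$, so
\begin{equation}\label{V2}
\Im\eps=|\eps|\cos\frac\theta2,\qquad\Im V=|\eps|^2\sin\theta+|\eps|\Big(\cos\frac\theta2-\frac{\cos(3\theta/2)}{2|u|}\Big).
\end{equation}
Now $|\sin(3\theta/2)|\le3\sin(\theta/2)$, $|\cos(3\theta/2)|\le3\cos(\theta/2)$ and $2|u|\ge\pi>3$. Hence both brackets are positive. The sign of $H$ follows from \eqref{green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
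As $r\to-\infty$ we have $|p|\to e^{\nu v}|P|$, $|q|\to e^{-\nu v}|Q|$ and $E\to0$. We pass to this limit in \eqref{green} on both lines, and in \eqref{mass} on the line $v=\pi/2$. With Lemma~\ref{sign}, this gives
\begin{align*}
D_1&:=e^{-\pi\nu}|Q|^2-e^{\pi\nu}|P|^2=\frac2\nu\int_{v=\pi/2}|\Im V|\,|g|^2\,dr>0,\\
D_2&:=e^{2\pi\nu}|P|^2-e^{-2\pi\nu}|Q|^2=\frac2\nu\int_{v=\pi}\Im V\,|g|^2\,dr>0,\\
D_3&:=1-e^{\pi\nu}|P|^2-e^{-\pi\nu}|Q|^2=4\int_{v=\pi/2}\Re\eps\,|G|^2\,dr>0.
\end{align*}
By \eqref{BPQ} and elementary algebra,
\begin{align}
-e^\lambda B_1&=\tanh(\pi\nu)\,(|P|^2+|Q|^2)+\frac{D_1}{\cosh(\pi\nu)},\label{id1}\\
-e^\lambda B_1&=2\sinh(\pi\nu)\,(1-D_3)-D_2.\label{id2}
\end{align}
Since $|P|^2+|Q|^2\ge1$, these identities prove \eqref{main}.
\end{proof}

For later use, note that $D_1,D_2>0$ means
\begin{equation}\label{ratio}
e^{-2\pi\nu}|Q|<|P|<e^{-\pi\nu}|Q|.
\end{equation}
We also need the unit Darboux vector of \eqref{serret}. For $x\ge0$, set
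\[
\Omega=\sqrt{k^2+\tau^2},\qquad\gamma=\arctan(|\tau|/k),\qquad\bm d=\cos\gamma\,\b-\sin\gamma\,\m.
\]
Then $\bm d\to\B^+$ as $x\to\infty$. Differentiating in $x$, we find
\begin{equation}\label{darb}
\bm d'=-\gamma'(\cos\gamma\,\m+\sin\gamma\,\b)=\frac{\gamma'}\Omega\,\n',\qquad\gamma'=\frac{\beta k(1-\alpha x^2/2)}{2\Omega^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
The case $x=0$ is contained in (i). For $x>0$, consider the path $u(v)=r(v)+iv$ defined by
\[
\frac{dr}{dv}=\tan\Big(v-\frac\theta2\Big),\qquad r(0)=\frac{\alpha x^2}4.
\]
It exists for small $v$. For $0<v\le\pi/2$ we have $-\cot v\le dr/dv\le\cot(\theta/2)\le2|u|/v$, so it extends up to $v=\pi/2$. Along this path $\eps\,du=|\eps|\,dv/\cos(v-\theta/2)$ is real, so $H$ increases by \eqref{dH}. At the endpoint $H<0$ by Lemma~\ref{sign}. Hence $\m(x)\cdot\B^+<0$ by \eqref{BW}.

If $x\ge\sqrt{2/\alpha}$, then $\gamma$ decreases to $0$ on $[x,\infty)$. As $|\bm d'|=|\gamma'|$, the angle between $\bm d(x)$ and $\B^+$ is at most $\gamma(x)$. The angle between $\m(x)$ and $\bm d(x)$ is $\pi/2+\gamma(x)$. Therefore $\dist(\m(x),\mathcal C^+)\le2\gamma\le2|\tau|/k$, as claimed.
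\end{proof}

\section{Large and small amplitudes. Theorem~\ref{thm2}}\label{sec4}

In this section $\nu$ is fixed and constants may depend on it. On each of the lines $v=\pi/2$ and $v=\pi$, let $r_*$ be the point where $|\eps|=1$, and put $\xi=r-r_*$. Then $r_*\sim-\log\kappa$ as $\kappa\to0$ or $\kappa\to\infty$. By \eqref{eps},
\begin{equation}\label{bump}
\min(|\eps|,|\eps|^{-1})\le e^{-5|\xi|/6}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
For large $\kappa$ we have $r_*<0$, and on both lines
\[
\cos\frac\theta2\le\frac C{1+\max(-r,0)}\le\frac{C(1+|\xi|)}{|r_*|}.
\]
By \eqref{mass}, \eqref{adia} and \eqref{bump}, the function $w=|\eps|\,|G|^2\cos(\theta/2)$ therefore satisfies $w\le Ce^{-|\xi|/2}/|r_*|$. On the line $v=\pi/2$ we have $\Re\eps\,|G|^2=w$, so $D_3\le C/|r_*|$. On the line $v=\pi$, formula \eqref{V2} gives
\[
\Im V\,|g|^2\le2w\,(1+\Re\eps)\,e^{-2\Re E}.
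\]
Since $\Re E\ge0$ and $\int_\R2\Re\eps\,e^{-2\Re E}dr=1$, we get $D_2\le C/|r_*|$. The result follows from \eqref{id2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
We work on the line $v=\pi/2$. As $\kappa\to0$,
\[
r_*=\log(2/\kappa)+\tfrac12\log\log(1/\kappa)+o(1),
\]
and both $\eps$ and $E$ converge to $e^\xi$, locally uniformly in $\xi$. For $E$ this uses \eqref{bump}.

By \eqref{mass}, $N\le1$ on this line, so $(p,q)$ is precompact in $C^1_{\rm loc}$. Any limit $(p_0,q_0)$ solves \eqref{pq} with $\eps$ replaced by $z=e^\xi$. By \eqref{adia}, it satisfies $e^z(p_0,q_0)\to(1,1)/\sqrt2$ as $z\to\infty$. Wronskians are constant, so there is only one such solution. The recurrence $zK_a'=-zK_{a-1}-aK_a$ for the modified Bessel functions, and $K_{-a}=K_a$, identify it as
\[
p_0=\sqrt{z/\pi}\,K_{1/2+i\nu}(z),\qquad q_0=\overline{p_0}.
\]
As $z\to0$ we have $p_0=(2\pi)^{-1/2}\,\Gamma(\frac12+i\nu)(z/2)^{-i\nu}+o(1)$, and $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh(\pi\nu)$; see \cite{Olver}.

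By \eqref{inter} and \eqref{bump}, $|\tilde p-P|+|\tilde q-Q|\le Ce^{5\xi/6}$ for $\xi\le0$, uniformly in $\kappa$. Letting first $\kappa\to0$ and then $\xi\to-\infty$, we obtain
\[
P=\frac{e^{-\pi\nu/2+i\Theta/2}}{\sqrt{2\cosh(\pi\nu)}}+o(1),\qquad Q=\frac{e^{\pi\nu/2-i\Theta/2}}{\sqrt{2\cosh(\pi\nu)}}+o(1).
\]
Integrating \eqref{inter} on the negative axis gives $(p,q)(0)=(P,Q)+O(\lambda)$. Now \eqref{BW} yields \eqref{smallW} and the second formula in \eqref{smallB}.

It remains to evaluate $D_1$. Let $V_0=e^{2\xi}+e^\xi$. Since $r_*\theta\to\pi/2$ for fixed $\xi$, formula \eqref{V1} shows that $r_*|\Im V|\to\frac\pi4V_0'$. It also gives
\[
r_*|\Im V|\,|g|^2\le C(1+|\xi|)(|\eps|+|\eps|^2)\,e^{-2\Re E}.
\]
For $\xi\ge0$ we have $\Re E\ge\int_{r-1}^r\Re\eps\ge|\eps|/C$. By \eqref{bump}, the right-hand side is thus at most $Ce^{-|\xi|/2}$. Dominated convergence gives
\[
r_*D_1\to\frac\pi{2\nu}\int_\R V_0'\,|g_0|^2d\xi,\qquad g_0=\frac{p_0-q_0}{\sqrt2}.
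\]
Since $g_0''=(V_0-\nu^2)g_0$, the derivative of $|g_0'|^2+(\nu^2-V_0)|g_0|^2$ is $-V_0'|g_0|^2$. This quantity vanishes at $+\infty$. By \eqref{fg}, its limit at $-\infty$ is that of $\nu^2(|p_0|^2+|q_0|^2)$, namely $\nu^2/\cosh(\pi\nu)$. Hence $r_*D_1\to\pi\nu/(2\cosh(\pi\nu))$. The first formula in \eqref{smallB} now follows from \eqref{id1} and \eqref{BPQ}.
\end{proof}

\section{Vanishing damping. Theorem~\ref{thm3}}\label{sec5}

In this section all constants are universal. We treat bounded and unbounded amplitudes separately.

\subsection{Bounded amplitudes}
\begin{lemma}\label{lemLZ}
If $(c,\alpha)\to(c_0,0)$ with $c_0\in[0,\infty)$, then $\B^+\to-\bm A_{c_0}$, where $\bm A_0=(1,0,0)$. In particular $B_1e^S\to-1$.
\end{lemma}

\begin{proof}
Let $\alpha\le1/2$ and $\mu=\gamma'/\Omega$. Integrating \eqref{darb} by parts, and using that $\mu\to0$ at infinity, we get $|\B^+-\bm d(X)|\le2\int_X^\infty|\mu'|\,dx$. Since $0\le\Omega'/\Omega\le\alpha x/2+1/x$,
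\[
|\mu'|\le Ck\,\Omega^{-3}(1+\alpha x^2)^2/x.
\]
For $x\le2/\sqrt\alpha$ this is at most $Cc/x^4$. For $x\ge2/\sqrt\alpha$, the ratio $R=k/|\tau|$ satisfies $R'/R\ge\alpha x/4$, whence
\[
|\mu'|\le C\alpha^2xR(1+R^2)^{-3/2}\le C\alpha R'(1+R^2)^{-3/2}.
\]
Therefore
\[
|\B^+-\bm d(X)|\le C(cX^{-3}+\alpha)\qquad\text{for }0<X\le2/\sqrt\alpha.
\]
For fixed $X$, the vector $\bm d(X)$ converges to the corresponding vector with parameters $(c_0,0)$. By \eqref{GRV}, the latter tends to $-\bm A_{c_0}$ as $X\to\infty$. This proves the first claim. The second follows because $S\to\int_0^{2c_0}(c_0^2-x^2/4)^{1/2}dx=\pi c_0^2/2$.
\end{proof}

\subsection{Large amplitudes}
We use the imaginary axis $s=it$, $t\ge0$. Let $a_1=\kappa e^{-t^2}$ and $a_2=2\nu t$, and let $t_0$ be the point where $a_1=a_2$. Then $S=2\int_0^{t_0}(a_1^2-a_2^2)^{1/2}dt$. Define
\[
\xi=\log\frac{a_1}{a_2},\qquad\sigma=\int_t^{t_0}(a_1+a_2),\qquad\Lambda=\frac{2\nu t^2}{1+2t^2},\qquad U=\frac{a_1-a_2}{a_1+a_2}=\tanh\frac\xi2.
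\]
The variable $\sigma$ ranges over $(-\infty,\sigma_0]$, where $\sigma_0$ corresponds to $t=0$. We have $\int_0^{\sigma_0}\sqrt U\,d\sigma=S/2$ and
\begin{equation}\label{Lam}
a_2\,dt=-\Lambda\,d\xi,\qquad d\sigma=\Lambda(1+e^\xi)\,d\xi,\qquad\frac{d\log\Lambda}{d\xi}=-\frac2{(1+2t^2)^2}\in[-2,0].
\end{equation}
Since $\lambda=2\int_0^\infty a_1\,dt$ and $\Lambda<\nu$, it follows that
\begin{equation}\label{lS}
0<\lambda-S=2\int_\R\Lambda\Big(e^\xi-(e^{2\xi}-1)_+^{1/2}\Big)d\xi<\pi\nu.
\end{equation}

We recall the Liouville--Green theorem \cite[Chapter 6, Theorems 2.1 and 2.2]{Olver} in the form that we need. Suppose that $U$ is real, $C^2$ and nonzero on an interval $I$, and that
\[
\eta(I):=\sup_I\frac{|U_\sigma|}{|U|^{3/2}}+\int_I\Big(\frac{U_\sigma^2}{|U|^{5/2}}+\frac{|U_{\sigma\sigma}|}{|U|^{3/2}}\Big)d\sigma\le1.
\]
Then $\chi_{\sigma\sigma}=U\chi$ has solutions $\chi_\pm$ on $I$ with
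\begin{equation}\label{LG}
\chi_\pm=|U|^{-1/4}e^{\pm\int\sqrt U}(1+O(\eta)),\qquad\partial_\sigma\chi_\pm=\pm\sqrt U\,|U|^{-1/4}e^{\pm\int\sqrt U}(1+O(\eta)).
\end{equation}

\begin{lemma}\label{lemAiry}
If $\alpha\to0$ and $c\to\infty$, then $B_1e^S\to-1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar equation.} On the imaginary axis, \eqref{fg} reads $f_t=-a_1f+ia_2g$, $g_t=a_1g+ia_2f$. Hence $\chi=(f+ig)/\sqrt2$ satisfies
\[
\chi_\sigma=\frac{f-ig}{\sqrt2},\qquad\chi_{\sigma\sigma}=U\chi,\qquad|\chi|^2+|\chi_\sigma|^2=N.
\]
As $t\to\infty$ we have $\sigma=-\nu t^2+\text{const}+o(1)$. We multiply $\chi$ by a suitable constant of modulus $\sqrt2/|Q|$. By \eqref{ratio}, we then have
\begin{equation}\label{out}
\limsup_{\sigma\to-\infty}\big(|\chi-e^{i\sigma}|+|\chi_\sigma-ie^{i\sigma}|\big)\le2e^{-\pi\nu}.
\end{equation}
By Lemma~\ref{jost},
\[
(|\chi|^2+|\chi_\sigma|^2)(\sigma_0)=\frac{2e^\lambda}{|Q|^2}=\frac{2(1-|P/Q|^2)}{|B_1|}.
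\]
Since $\nu\to\infty$, it suffices to prove that $|\chi(\sigma_0)|\sim|\chi_\sigma(\sigma_0)|\sim e^{S/2}$.

\emph{Step 2: the error terms.} Let $\Lambda_0=\Lambda(t_0)$. Distinguishing $t_0\ge1$ from $t_0<1$, we find $\Lambda_0\ge\min(2\nu/3,\,c^2/(3e^2))$, so $\Lambda_0\to\infty$. By \eqref{Lam},
\[
U_\sigma=\frac{2e^\xi}{(1+e^\xi)^3}\,\frac1\Lambda=\frac{2e^{3\xi}}{(1+e^\xi)^3}\,\frac1{e^{2\xi}\Lambda}.
\]
The factor $1/\Lambda$ for $\xi\le0$, and the factor $1/(e^{2\xi}\Lambda)$ for $\xi\ge0$, are monotone and at most $1/\Lambda_0$. So the supremum and the total variation of $U_\sigma$ are at most $C/\Lambda_0$. Writing $U_\sigma^2\,d\sigma=U_\sigma\,dU$, we deduce that $\eta\le C\Lambda_0^{-1}\xi_1^{-3/2}$ on each of the intervals $\pm\xi\ge\xi_1$, for $0<\xi_1\le1$.

Set $\ell=(4\Lambda_0)^{1/3}$ and $z=\sigma/\ell$. By \eqref{Lam}, $\sigma=2\Lambda_0\xi(1+O(\xi))$ for $|\xi|\le1$. Therefore $\ell^2U(\ell z)\to z$ locally uniformly. For each fixed $M$, we also get $\eta\le CM^{-3/2}$ on the intervals $\pm z\ge M$, once $\ell$ is large.

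\emph{Step 3: the turning point.} Let $y(z)=\ell^{-1/2}\chi(\ell z)$, so that $y''=\ell^2U(\ell z)y$. We apply \eqref{LG} on $z\le-M$ and use \eqref{out}. For each large fixed $M$, this gives
\[
M^{1/4}|y(-M)|=1+O(M^{-3/2})+o(1),\qquad\frac{y'(-M)}{iM^{1/2}y(-M)}=1+O(M^{-3/2})+o(1).
\]
Along a subsequence of any given sequence of parameters, $y$ thus converges in $C^1_{\rm loc}$ to a solution of $y''=zy$ with the same bounds. The asymptotics of the Airy functions at $-\infty$ show that the limit is $\sqrt\pi(\mathrm{Bi}-i\,\mathrm{Ai})$, up to a factor of modulus one. Their asymptotics at $+\infty$ then give
\[
M^{1/4}|y(M)|=e^{\frac23M^{3/2}}\big(1+O(M^{-3/2})+o(1)\big),\qquad\frac{y'(M)}{M^{1/2}y(M)}=1+O(M^{-3/2})+o(1).
\]
Now we apply \eqref{LG} on $[\ell M,\sigma_0]$, with $\int\sqrt U$ taken from $\ell M$. We obtain $\chi=A_+\chi_++A_-\chi_-$, with
\[
|A_+|=e^{\frac23M^{3/2}}\big(1+O(M^{-3/2})+o(1)\big),\qquad|A_-/A_+|=O(M^{-3/2})+o(1).
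\]
Since $U(\sigma_0)=1$ and $\int_0^{\ell M}\sqrt U\,d\sigma\to\frac23M^{3/2}$, both $|\chi(\sigma_0)|$ and $|\chi_\sigma(\sigma_0)|$ equal $e^{S/2}(1+O(M^{-3/2})+o(1))$. As $M$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Every sequence $(c_j,\alpha_j)$ with $\alpha_j\to0$ has a subsequence covered by Lemma~\ref{lemLZ} or by Lemma~\ref{lemAiry}. This proves \eqref{unif2}, and hence \eqref{unif} for $\nu$ larger than some universal $\nu_0$. For $\nu\le\nu_0$, \eqref{main} and \eqref{lS} give
\[
e^{-\pi\nu}\tanh(\pi\nu)<-B_1e^S<2\sinh(\pi\nu).
\]
In this range both bounds are comparable to $\beta=2\nu/\sqrt{1+4\nu^2}$.
\end{proof}

\section{Shrinkers with a single limit circle. Theorem~\ref{thm4}}\label{sec6}

By \eqref{BW}, $B_1=-1$ if and only if $p(0)=0$. We look for zeros of $p(0)$ in the region
\[
\mathcal R=\{(\lambda,\nu):\ \nu\ge\nu_0,\ e^{-3\pi\nu}\le\lambda\le e^{-\pi\nu/2}\},
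\]
where $\nu_0$ is large. Constants are again universal.

\begin{lemma}\label{phase}
On $\mathcal R$ there is a continuous determination of $\arg(P/Q)$ such that $\arg(P/Q)\ge\pi\nu^2-C\nu$.
\end{lemma}

\begin{proof}
We follow $q$ on the line $v=\pi/2$ and $p$ on the line $v=3\pi/4$. On the first line $|p|<|q|$, by Lemma~\ref{sign}. On the second line, for $r\ge0$, we have $\arg\eps\in[0,\pi/4)$ and $\arg(\eps'/\eps)\in(0,\pi/2)$. Thus $\Im V>0$, and $|q|<|p|$ by \eqref{green}. Since $\int_{-\infty}^0|\eps|\,dr\le\kappa$ is small, \eqref{inter} then gives $|q|\le2|p|$ on the whole second line.

So $e^Eq$ and $e^Ep$ do not vanish on their respective lines, and both tend to $1/\sqrt2$ at $+\infty$. Continuing their arguments from the value $0$ at $+\infty$ defines $\arg Q$ and $\arg P$. By Lemma~\ref{jost}, these depend continuously on the parameters.

On either line, let $r_1$ be the point where $|\eps|=4\nu$. Then $r_1\ge\log(1/\kappa)\ge\pi\nu/2$, and $\Re\eps\ge|\eps|/\sqrt2$ for $r\ge r_1$. The quotient $\omega=G/F$ solves $\omega'=2\eps\omega-i\nu(1-\omega^2)$ and tends to $0$ at $+\infty$. Fix $r_2\ge r_1$ and let $h=2\nu/|\eps(r_2+iv)|\le1/2$. At any point $r\ge r_2$ where $|\omega|=h$,
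\[
|\omega|'\ge\sqrt2\,|\eps|h-\nu(1+h^2)>0.
\]
If $|\omega|\ge h$ at $r_2$, there would be a last such point, which is impossible. Hence $|\omega|\le2\nu/|\eps|$ for $r\ge r_1$.

Since $(\log F)'=-i\nu\omega$, \eqref{eps} gives $|\log F|\le\nu$ at $r_1$. As $e^E(p,q)=F(1+\omega,1-\omega)/\sqrt2$, the arguments of $e^Ep$ and $e^Eq$ at $r_1$ are $O(\nu)$. On the respective lines we have
\[
\big(\log(e^E\tilde p)\big)'=\eps\,(1-q/p),\qquad\big(\log(e^E\tilde q)\big)'=\eps\,(1-p/q),
\]
and $\int_{-\infty}^{r_1}|\eps|\,dr\le5\nu$. Therefore $\arg P=\nu r_1+O(\nu)$ and $\arg Q=-\nu r_1+O(\nu)$, each with the point $r_1$ of its own line. The lemma follows from $r_1\ge\pi\nu/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
We solve \eqref{inter} by iteration on the negative axis, where $-\eps=\kappa e^r/(2\sqrt{|r|})$ has integral $\lambda/2$. This gives $p(0)=t_1P+t_2Q$, with coefficients continuous in the parameters and
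\[
t_1=1+O(\lambda^2),\qquad t_2=\int_{-\infty}^0\frac{\kappa\,e^{(1+2i\nu)r}}{2\sqrt{|r|}}\,dr+O(\lambda^3)=\frac\lambda{2\sqrt{1+2i\nu}}+O(\lambda^3).
\]
On $\mathcal R$ the function $Y=-t_1P/(t_2Q)$ is therefore continuous and nonzero, and $p(0)=0$ exactly when $Y=1$. By \eqref{ratio}, $|Y|>1$ on the side $\lambda=e^{-3\pi\nu}$, and $|Y|\le C\sqrt\nu\,e^{-\pi\nu/2}<1$ on the side $\lambda=e^{-\pi\nu/2}$. By Lemma~\ref{phase}, a continuous determination of $\arg Y$ tends to $+\infty$ with $\nu$, uniformly in $\mathcal R$.

Given $\nu_1\ge\nu_0$, choose an integer $j$ such that $\arg Y<2\pi j$ on $\mathcal R\cap\{\nu=\nu_1\}$. Then choose $\nu_2>\nu_1$ such that $\arg Y>2\pi j$ on $\mathcal R\cap\{\nu=\nu_2\}$. We apply the Poincar\'e--Miranda theorem to $(\log|Y|,\arg Y-2\pi j)$ on the topological rectangle $\mathcal R\cap\{\nu_1\le\nu\le\nu_2\}$. It gives a point where $Y=1$. Since $\nu_1$ is arbitrary, we obtain the sequence $(c_j,\alpha_j)$.

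Finally, for $\alpha=\alpha_j$ the angle is continuous in $c$ and vanishes at $c_j$. By \eqref{main}, it tends to $\pi$ as $c\to\infty$ and never equals $\pi$. Its range is thus $[0,\pi)$.
\end{proof}

\end{document}
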